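\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Sm}{{\mathcal S}m}
\newcommand{\Sh}{{\mathcal S}h}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\sQ}{{\mathsf Q}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\DM}{{\rm DM}^{\rm eff}}
\title{Extensions of smooth representations and sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
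\begin{document}
\begin{abstract}
Let $G$ be the automorphism group of a universal domain over an algebraically
closed field of characteristic zero. Jannsen and Rovinsky proved that the smooth
representation of $G$ attached to a presheaf on smooth varieties has no higher
cohomology. We extend this from cohomology to Ext-groups. These agree in all
degrees with the Ext-groups of \'etale sheaves, provided the first argument is
built from algebraic groups, tensor fields and Tate twists of motives of curves.
In particular, the effective motives generated by such twists embed fully
faithfully into the derived category of smooth representations of $G$.
\end{abstract}
\maketitle

A sheaf on smooth varieties becomes a representation of a field automorphism
group when one evaluates it at generic points. This discards all restriction maps
to subvarieties. Our aim is to show that, for many sheaves of geometric origin,
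no homological information is lost in the process.

\subsection{Notations and terminology}
Throughout, $k$ is algebraically closed of characteristic zero, $F|k$ is an
algebraically closed extension of countably infinite transcendence degree, and
$G=G_{F|k}$ is its automorphism group. A {\sl function field} is a finitely
generated extension of $k$. As in \cite{JR}, $\Sm_G$ is the category of
$\Q$-linear representations of $G$ in which each vector is fixed by $G_{F|L}$ for
some function field $L\subset F$, and $\Sm_G(F)$ is its $F$-semilinear analogue.

Let $\Sh$ be the category of \'etale sheaves of $\Q$-vector spaces on smooth
$k$-varieties and {\sl all} their morphisms. Varieties need not be connected.
Presheaves are evaluated on fields by passing to direct limits. The smooth
representation $\cF(F)$ does not change when a presheaf $\cF$ is sheafified, and
the functor $\Sh\to\Sm_G$, $\cF\mapsto\cF(F)$, is exact. For complexes, $\Ext^i$
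denotes morphisms of degree $i$ in the unbounded derived category.

For a presheaf $Z$ of sets, simplicial sets or groupoids, $\Q[Z]$ is its
sheafified rational chain complex (for groupoids, that of the nerve). Unadorned
tensor products are over $\Q$, and $A_\Q=A\otimes\Q$.

We write $\DM$ for Voevodsky's category of effective motivic complexes over $k$
with rational coefficients. It is a full subcategory of $D(\Sh)$, because rational
effective \'etale motives with and without transfers are equivalent
\cite[Th\'eor\`eme B.1]{Ay}. For the motive $M(X)$ of a smooth variety, $M(X)(F)$
is the rational Suslin complex of $X_F$.

\subsection{Context and content}
Jannsen and Rovinsky proved that $H^{>0}(G,\cF(F))=0$ for any presheaf $\cF$ on
smooth varieties \cite[Corollary 3.8]{JR}. With rational coefficients, this is the
case $\cV=\Q$ of the following result.

\begin{theorem}\label{main}
Let ${\mathcal T}$ be the smallest strictly full triangulated subcategory of
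$D(\Sh)$ which is closed under direct sums and tensor products and contains
\begin{itemize}
\item[(a)] $\Q[BH]$ for all connected algebraic $k$-groups $H$, and $A_\Q$ for
all commutative algebraic $k$-groups $A$;
\item[(b)] $\bigotimes^a_{\cO}\Omega^1_{|k_0}$ for all $a\ge0$ and all subfields
$k_0\subseteq k$;
\item[(c)] $M(C)(n)$ for all smooth projective curves $C$ and all $n\ge0$.
\end{itemize}
Then for any $\cV\in{\mathcal T}$, any $\cF\in D(\Sh)$ and any integer $i$ the map
\begin{equation}\label{comp}
\Ext^i_{\Sh}(\cV,\cF)\longrightarrow\Ext^i_{\Sm_G}(\cV(F),\cF(F))
\end{equation}
is bijective.
\end{theorem}

Nothing is assumed about $\cF$. Some condition on $\cV$ is necessary: for
$\cV=\Q[{\mathbb A}^1]$, $\cF=\Q$ and $i=0$, the source of (\ref{comp}) is $\Q$
and the target is infinite-dimensional.

The introduction of \cite{JR} asks for a category of representations which
contains $F^\times$ and is related to effective mixed motives. Theorem \ref{main}
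gives such a relation for the motives generated by curves.

\begin{corollary}\label{motives}
Let $M$ belong to the localizing subcategory of $\DM$ generated by the $M(C)(n)$,
$n\ge0$. Then for all $N\in\DM$ and all $i$
$$\Hom_{\DM}(M,N[i])=\Ext^i_{\Sm_G}(M(F),N(F)).$$
In particular, this subcategory, which contains the effective mixed Tate motives
and the $1$-motives, embeds fully faithfully into $D(\Sm_G)$.
\end{corollary}

The theorem also determines the semilinear extensions between tensor powers of
differentials. The calculation is in Appendix \ref{forms}.

\begin{corollary}\label{tensors}
The $k$-vector space
$\Ext^i_{\Sm_G(F)}(\bigotimes^a_F\Omega^1_{F|\Q},\bigotimes^b_F\Omega^1_{F|k})$
vanishes unless $i=b-a$. For $i=b-a$ its dimension is $a!\,c(b,a)$, where $c(b,a)$
is the number of permutations of $b$ letters with $a$ cycles.
\end{corollary}

Besides \cite{JR}, the closest earlier results are Rovinsky's. He calculated
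certain groups $\Hom$ and $\Ext^1$ for representations attached to commutative
algebraic groups \cite{R1}, and extensions of admissible semilinear
representations for $k=\overline\Q$ \cite{R2}. Theorem \ref{main} is analogous to
the theorem of Betley and Suslin comparing functor cohomology with the cohomology
of general linear groups, cf. \cite[Appendix]{FFSS}.

In \S\ref{germs} we enlarge the category of smooth varieties so that it contains
the spectra of function fields. The theorem of Jannsen and Rovinsky then gives
(\ref{comp}) for any complex with a resolution by such spectra (\S\ref{generic}).
For algebraic groups, the generic points of the bar construction provide a
resolution (\S\ref{stacks}). This is a higher-degree form of Weil's treatment of
rational factor systems, cf. \cite[Ch.~VII]{Se}, and it is proved by a general
position argument of the kind used in \cite{Su}. The main work is case (c). In
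\S\ref{curves} we move the simplices of Quillen's $Q$-construction of a curve
into generic position by Hecke modifications.

One would like to have Corollary \ref{motives} for all $M\in\DM$. We do not prove
this: Lemma \ref{hecke} is specific to curves, and we leave open even the case of
a general product of two curves.

\section{The site of germs}\label{germs}
A {\sl germ} is a pair $\bX=(X,X^\circ)$, where $X$ is a smooth variety and
$X^\circ$ is a set of points of the scheme $X$ stable under generization. A
morphism $(Y,Y^\circ)\to(X,X^\circ)$ is a morphism from an open neighbourhood of
$Y^\circ$ to $X$ which sends $Y^\circ$ into $X^\circ$. Two morphisms are
identified if they agree near $Y^\circ$. A {\sl cover} is a finite family of
smooth morphisms $(Y_i,Y_i^\circ)\to\bX$ such that $\coprod Y_i^\circ\to X^\circ$
is surjective. Covers are stable under base change and composition, so we get a
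site ${\mathfrak S}$.

A smooth variety $X$ is the germ $(X,X)$. If $X$ is irreducible with generic point
$\eta$ and function field $L$, we write $\Spec L$ for $(X,\{\eta\})$. A presheaf
on smooth varieties extends to germs by $\cF(\bX)=\varinjlim\cF(U)$, where $U$
runs over the neighbourhoods of $X^\circ$. A morphism $\bX\to\Spec L$ is the same
as a $k$-homomorphism $L\to\cO(\bX)$.

Let $Y\to X$ be a smooth surjection with geometrically irreducible fibres, and let
$\eta_x$ be the generic point of the fibre over $x$. We denote by
$\bX\langle Y\rangle$ the germ formed by $Y$ and all generizations of the points
$\eta_x$, $x\in X^\circ$. It is a cover of $\bX$.

\begin{lemma}\label{extension}
Extension to germs is an exact functor from $\Sh$ to sheaves on ${\mathfrak S}$.
It preserves direct sums, tensor products and the sheaves $\Q[X]$. For $\cF\in\Sh$
one has $H^i(\bX,\cF)=\varinjlim H^i_{\mbox{\scriptsize\rm\'et}}(U,\cF)$, and
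$\Ext^i_{\Sh}(\cV,\cF)=\Ext^i_{\mathfrak S}(\cV,\cF)$ for all $\cV\in D^-(\Sh)$.
\end{lemma}
{\it Proof.} Let $p:(Y,Y^\circ)\to\bX$ be a cover, and let $V$ run over the
neighbourhoods of $Y^\circ$. The $p(V)$ are cofinal among the neighbourhoods of
$X^\circ$. Likewise the $V\times_X\dots\times_XV$ are cofinal for the fibre powers
of the cover. Indeed, if an irreducible closed subset misses the fibre power, then
some projection of its generic point lies outside $Y^\circ$, and we may remove the
closure of this projection from $V$.

So the augmented \v{C}ech complex of $p$ is the direct limit of those of the
smooth surjections $V\to p(V)$, which have sections \'etale locally. Hence sheaves
extend to sheaves. By Cartan's criterion, injective sheaves extend to acyclic
ones. Since \'etale covers are covers of germs, extension commutes with
sheafification. This gives the first two assertions and the formula for $H^i$. For
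the last one, resolve $\cV$ by direct sums of sheaves $\Q[X]$. \qed

\vspace{3mm}

For a presheaf $\cV$ on ${\mathfrak S}$ set
$\cV(F)=\varinjlim_{L\subset F}\cV(\Spec L)$. Every cover of $\Spec L$ is refined
by some $\Spec L'$ with $L\subset L'\subset F$. Thus $\cV(F)$ is unchanged by
sheafification and is an exact functor of the sheaf $\cV$. It takes $\Q[\Spec L]$
to $\Q[G/G_{F|L}]$. We use the acyclicity theorem in the following form.

\begin{lemma}[Jannsen--Rovinsky]\label{acyclic}
For $\cF\in\Sh$ and a function field $L\subset F$ one has
$H^0(G_{F|L},\cF(F))=\cF(L)$ and $H^{>0}(G_{F|L},\cF(F))=0$.
\end{lemma}
{\it Proof.} We recall the argument. For an irreducible smooth variety $Y$ over
$\overline L$, the complex
$$0\to\cF(\overline L)\to\cF(\overline L(Y))\to\cF(\overline L(Y^2))\to\dots$$
is exact: a cocycle is the coboundary of the cochain obtained by substituting a
sufficiently general closed point of $Y$ for the first variable. Exactness at the
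first two terms, together with Galois descent, gives the formula for $H^0$, for
all subfields $L$ of finite transcendence degree. By \cite[Proposition 3.6]{JR},
the direct limit over $Y$ of the unaugmented complexes therefore computes
$H^*(G_{F|\overline L},\cF(F))$. Finally, $G_{\overline L|L}$ is profinite and the
coefficients are rational. \qed

\section{`Generic' complexes}\label{generic}
For a presheaf $\cV$ of $\Q$-vector spaces on ${\mathfrak S}$, let $\cV^\flat$ be
the bar complex whose term in homological degree $q$ is
$$\cV^\flat_q(\bX)=\bigoplus_{L_0\to\dots\to L_q\to\cO(\bX)}\cV(\Spec L_0).$$
Here the $L_i$ run over a skeleton of the category of function fields. For
$X^\circ\neq\emptyset$, it computes the homology of the poset of function fields
contained in $\cO(\bX)$, with coefficients in $\cV$. Its sheafified terms are
direct sums of sheaves $\Q[\Spec L]$. We extend the construction to bounded above
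complexes by totalization, and let $\Phi\cV$ be the sheafified cone of the
augmentation $\cV^\flat\to\cV$.

\begin{lemma}\label{flat}
If $\cV(F)$ is acyclic, then so is the sheafification of $\cV^\flat$.
\end{lemma}
{\it Proof.} By the spectral sequence of a double complex, we may assume that
$\cV$ is a presheaf with $\cV(F)=0$. Take a cycle over a connected germ $\bX$. It
involves a finite poset of subfields $L\subset\cO(\bX)$ and finitely many elements
of the groups $\cV(\Spec L)$. For large $r$, each of these elements vanishes over
a finite extension of the corresponding $L(t_1,\dots,t_r)$.

The fields $L(t_1,\dots,t_r)$ lie in the ring of functions on
$\bX\langle X\times{\mathbb A}^r\rangle$. All the finite extensions just mentioned
embed into $\cO(\bX')$ for some connected finite \'etale cover $\bX'$ of this
germ. Let $L^+$ be the integral closure of $L(t_1,\dots,t_r)$ in $\cO(\bX')$. It
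is a function field. The map $L\mapsto L^+$ is monotone and $L\subset L^+$. So over
$\bX'$ the cycle is homologous to its image under this map, which is zero. \qed

\vspace{3mm}

It follows that $\Phi$ is a triangulated endofunctor of the bounded above derived
category of sheaves on ${\mathfrak S}$, and that
\begin{equation}\label{unit}
\cV\to\Phi\cV\quad\mbox{is an isomorphism if $\cV(F)$ is acyclic.}
\end{equation}
On complexes, $\Phi$ commutes with filtered direct limits and with totalization of
first quadrant double complexes. Moreover $\Phi\Q[\Spec L]=0$, since in this case
$\cV^\flat$ is the bar resolution of a free module.

Call a bounded above complex $\cV$ {\sl generic} if
$\Phi(\cV\otimes\Q[\Spec K])=0$ for every function field $K$. This property is
preserved by cones and direct summands, by direct sums with a common upper bound,
and by totalization of first quadrant double complexes.

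\begin{proposition}\label{criterion}
A tensor product of two generic complexes is generic. If $\cV\in D^-(\Sh)$ is
generic, then {\rm(\ref{comp})} is bijective for all $\cF\in D(\Sh)$.
\end{proposition}
{\it Proof.} If $\cV'$ is generic, then $\cV'\otimes\Q[\Spec K]$ is
quasi-isomorphic to a bounded above complex of direct sums of sheaves
$\Q[\Spec L]$. Its tensor product with a generic complex is thus killed by $\Phi$.

For the second assertion, let $\cF$ first be a sheaf. By Lemma \ref{extension} we
may compute the source of (\ref{comp}) on ${\mathfrak S}$, where
$\cV\cong\cV^\flat$. This reduces us to the sheaves $\Q[\Spec L]$. For these, both
sides are $\cF(L)$ in degree $0$ and vanish in other degrees, by Lemmas
\ref{extension} and \ref{acyclic}. The case of bounded below $\cF$ follows by
d\'evissage.

An arbitrary $\cF$ is the homotopy limit of its truncations $\tau^{\ge-n}\cF$,
since rational \'etale cohomology of a variety vanishes above its dimension. The
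same is true for $\cF(F)$. Indeed, by Lemma \ref{acyclic} the $i$-th
hypercohomology of $G_{F|L}$ with coefficients in the homotopy limit is
${\mathcal H}^i(\cF)(L)$, and we can take the direct limit over $L$. The general
case follows. \qed

\section{Quotient stacks}\label{stacks}
We say that an algebraic $k$-stack is {\sl of quotient type} if it is covered by
open substacks $[T/H]$, with $T$ quasi-projective and $H$ a connected algebraic
group. We also allow filtered unions of such stacks along closed embeddings. The
space $|\cX|$ of points of such a stack is a $T_0$-space: the points of $[T/H]$
correspond to the irreducible $H$-stable closed subsets of $T$.

Let $K$ be a function field and $\cX_K=\cX\times\Spec K$. An object of
$\cX_K(\bX)$ is called {\sl constant} if the induced map $X^\circ\to|\cX_K|$ is
locally constant. Let $\cX_K^c$ be the presheaf of groupoids of constant objects.
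Every object over the spectrum of a function field is constant.

\begin{proposition}\label{constant}
If $\cX$ is of quotient type, then $\Phi\Q[\cX^c_K]=0$.
\end{proposition}
{\it Proof.} Replace $\cX$ by its product with a model of $K$. Then $\Q[\cX^c_K]$
is a direct sum of complexes $\Q[\cX^\xi]$, where $\xi\in|\cX|$ and $\cX^\xi$
consists of the objects sending all of $X^\circ$ to $\xi$. As germs are reduced, we
may assume that $\cX=[T/H]$, that $T$ is integral and that $\xi$ is the generic
point.

The points of $T$ over $\xi$ are those $t$ for which $H\times\Spec k(t)\to T$ is
dominant. They lie in the smooth locus and form a germ ${\mathbf T}$. Locally,
$\cX^\xi$ is equivalent to the action groupoid of $H$ on ${\mathbf T}$. Hence
$\Q[\cX^\xi]$ is quasi-isomorphic to the complex of $H$-coinvariants of the
standard resolution $\Q[{\mathbf T}\times H^{\bullet+1}]$ of $\Q[{\mathbf T}]$.

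Let $Z_q\subset{\mathbf T}\times H^{q+1}$ consist of the sections
$(t;h_0,\dots,h_q)$ such that $(h_0^{-1}t,h_0^{-1}h_1,\dots,h_0^{-1}h_q)$ factors
through the generic point of $T\times H^q$. This condition is preserved by
permuting or omitting the $h_i$. The group $H$ acts freely on $Z_q$, with quotient
$\Spec k(T\times H^q)$.

The complex $\Q[Z_\bullet]$ is also a resolution of $\Q[{\mathbf T}]$. To see this,
put $Z_{-1}={\mathbf T}$, and let $h$ be the tautological section of $H$ over
$\bX'=\bX\langle X\times H\rangle$. At $\eta_x$ it is generic over $k(x)$. Thus
$(t;h_0,\dots,h_q)\mapsto(t;h,h_0,\dots,h_q)$ maps $Z_q(\bX)$ to $Z_{q+1}(\bX')$
for all $q\ge-1$, and every cycle over $\bX$ becomes a boundary over $\bX'$.

Both resolutions are spanned by free $H$-sets. Their coinvariants are therefore
computed by the bar complexes $\Q[H^\bullet]\otimes(-)$, and are quasi-isomorphic.
So $\Q[\cX^\xi]$ is quasi-isomorphic to the complex with terms
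$\Q[\Spec k(T\times H^q)]$. \qed

\begin{lemma}\label{split}
Let $\cK$ be a presheaf of connective spectra, and let
$B\cK=\Omega^\infty\Sigma\cK$. The natural map $\Q[B\cK]\to\cK_\Q[1]$ has a section
in the derived category.
\end{lemma}
{\it Proof.} By the Milnor--Moore theorem, the homology of $\Q[B\cK]$ is the graded
symmetric algebra on the homology of $\cK_\Q[1]$. Multiplication by $2$ on $\cK$
induces an endomorphism $\psi$ of $\Q[B\cK]$, acting by $2^j$ on ${\rm Sym}^j$. If
${\mathcal U}$ is the mapping telescope of $\psi-2$, then
$\Q[B\cK]\to\cK_\Q[1]\oplus{\mathcal U}$ is a quasi-isomorphism. \qed

\begin{corollary}\label{ab}
The complexes in {\rm(a)} and {\rm(b)} of Theorem \ref{main} are generic.
\end{corollary}
{\it Proof.} The stack $(BH)_K$ has one point, so $\Q[BH]$ is generic by Proposition
\ref{constant}. In particular, constant sheaves are generic. Lemma \ref{split}
shows that $A_\Q=A^0_\Q$ is generic, and in particular so is $\cO$.

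Suppose that a sheaf of $\Q$-algebras ${\mathcal A}$ and two ${\mathcal A}$-modules
$\cV,\cV'$ are generic, and that $\cV$ is flat. Then
$\cV\otimes_{\mathcal A}\cV'$ is generic, as it has the resolution
$\cV\otimes{\mathcal A}^{\otimes\bullet}\otimes\cV'$. Taking ${\mathcal A}=k_0$, we
see that the Hochschild complex of $\cO$ over $k_0$ is generic. By the
Hochschild--Kostant--Rosenberg theorem, it is quasi-isomorphic to
$\bigoplus_q\Omega^q_{|k_0}[q]$. Hence $\Omega^1_{|k_0}$ is generic. Now take
${\mathcal A}=\cO$. \qed

\vspace{3mm}

To apply Proposition \ref{constant} to $K$-theory, we must pass from sets of
simplices to groupoids of simplices. We write $N$ for the nerve.

\begin{lemma}\label{nerve}
Let ${\mathcal J}$ be a subgroupoid of a category ${\mathcal A}$ containing all
objects. Let $Z\subset N{\mathcal A}$ be a simplicial subset closed under
isomorphisms of strings with components in ${\mathcal J}$, and let
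${\mathcal Z}_q$ be the resulting groupoid of $q$-simplices. Then the natural map
from $Z$ to the diagonal of $(p,q)\mapsto N_p{\mathcal Z}_q$ is a weak equivalence.
\end{lemma}
{\it Proof.} Consider the category of strings of $p$ arrows of ${\mathcal J}$, with
morphisms taken in ${\mathcal A}$. Its projection to ${\mathcal A}$ by the first
object is an equivalence, surjective on objects. So it induces a trivial fibration
of nerves. The preimage of $Z$ is $N_p{\mathcal Z}_\bullet$. Thus
$Z\to N_p{\mathcal Z}_\bullet$ is a weak equivalence for each $p$. \qed

\vspace{3mm}

From now on $\cK$ denotes algebraic $K$-theory, and $\sQ$ is Quillen's construction
\cite{Qu}. Thus $N\sQ\cP\simeq B\cK(\cP)$ for an exact category $\cP$. We use models
of the categories of vector bundles with strictly functorial pull-backs.

\begin{corollary}\label{point}
The complex $X\mapsto\cK(X)_\Q$ is generic.
\end{corollary}
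{\it Proof.} Up to equivalence, a string $E_0\to\dots\to E_q$ in the
$\sQ$-construction of vector bundles is a flag in $E_q$, of which the $E_i$ are
subquotients. So the stack of such strings is a disjoint union of classifying
stacks of parabolic subgroups of general linear groups. Apply Lemma \ref{nerve},
Corollary \ref{ab} and Lemma \ref{split}. \qed

\section{Vector bundles on curves}\label{curves}
Fix a connected smooth projective curve $C$, with Jacobian $J$. Let $\cP(X)$ be the
exact category of vector bundles on $X\times C$ whose determinant defines a locally
constant map from $X$ to the Picard scheme of $C$.

\subsection{Hecke modifications}
Let $X$ be smooth and irreducible, and let
$0=E^0\subset E^1\subset\dots\subset E^l=E$ be a flag of subbundles on $X\times C$,
with non-zero graded pieces in $\cP(X)$. A hyperplane $a$ in the fibre $E_s$ at
$s\in C(k)$ is {\sl of type $j$} if it contains $E_s^{j-1}$ but not $E^j_s$. The
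modification $E(a)=\ker(E\to E_s/a)$ carries the flag of subbundles $E(a)\cap E^i$.
The subquotient $E^{i'}/E^i$ is modified along the induced hyperplane if
$i<j\le i'$, and is unchanged otherwise.

A {\sl block} is a finite set $S\subset C(k)$ with a type assigned to each point. Let
$A_S\to X$ parametrize the collections $a=(a_s)_{s\in S}$ of hyperplanes of these
types. It is a smooth surjection with geometrically irreducible fibres. Modifying
at all $s\in S$, we get a flag $E^\bullet(a)$ with graded pieces in $\cP(A_S)$.

The next lemma says that a general modification at many points forgets the original
flag. Parametrizing vector bundles by modifications of a fixed one is classical,
cf. \cite{Ty}.

\begin{lemma}\label{hecke}
For each block $D$ there is an integer $n$ with the following property. Let $S$ be a
block disjoint from $D$, with at least $n$ points of each type. Let $\cM$ be the
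stack of flags on $C$ whose graded pieces have the same ranks and determinant
classes as those of $E^\bullet(a)$, endowed with hyperplanes of the given types at
the points of $D$. Then for any field $\kappa\supset k$ and any $b\in A_D(\kappa)$,
lying over $x\in X(\kappa)$, the morphism
$$A_{S,x}\longrightarrow\cM_\kappa,\qquad a\mapsto(E_x^\bullet(a),b),$$
is smooth at the generic point.
\end{lemma}
{\it Proof.} We may assume $\kappa$ algebraically closed. The source is smooth and
irreducible, so it suffices to find one point $a$ at which the differential is
surjective (apply \cite[17.11.1]{EGA} to an atlas of $\cM$).

Let $\fp$ be the bundle of endomorphisms of $E_x$ which preserve the flag and are
traceless on each graded piece. Define $\fp_a$ in the same way for $E_x(a)$. These
two bundles coincide outside $S$.

Let ${\mathfrak q}$ be the sheaf of endomorphisms of $E_x(a)$ preserving the flag
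and $b$. The traces on the graded pieces give a surjection
${\mathfrak q}\to\cO^l$, as one sees in a basis adapted to the flag and to $b$. Its
kernel contains $\fp_a(-D)$, with torsion quotient. The tangent space of $\cM$ is
the kernel of $H^1({\mathfrak q})\to H^1(\cO)^l$. It is therefore a quotient of
$H^1(\fp_a(-D))$.

Move each $a_s$ by $1+\varepsilon u_s$, where $u_s$ is a local section of $\fp$ at
$s$. The class of the resulting deformation is, up to sign, the image of $(u_s)$
under the connecting map
$$H^0((\fp+\fp_a)/\fp_a)\longrightarrow H^1(\fp_a(-D)).$$
So it is enough to arrange that $H^1((\fp+\fp_a)(-D))=0$. By Serre duality, this
means that no non-zero element $\varphi$ of $V=\Hom(\fp,\Omega^1_C(D))$ extends to
$\fp+\fp_a$.

Let $s\in S$ have type $j$, let $t$ be a uniformizer at $s$, let $a_s=\ker\alpha$,
and let $v\in a_s\cap E^j_s$. In an adapted local basis, $E_x(a)$ is obtained by
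multiplying the vector dual to $\alpha$ by $t$. Thus $\fp_a$ has a local section
with polar part $t^{-1}v\otimes\alpha$. If $\varphi$ extends, then
\begin{equation}\label{cond}
\varphi_s(v\otimes\alpha)=0\quad\mbox{for all }v\in a_s\cap E^j_s.
\end{equation}
Let $\fp^j\subset\fp$ be the subbundle spanned by the endomorphisms
$v\otimes\alpha$, where $\ker\alpha$ is any hyperplane of type $j$ and
$v\in E^j\cap\ker\alpha$. Then $\fp=\sum_j\fp^j$, because the flag-preserving
off-diagonal matrix units of all adapted bases span the fibres of $\fp$.

There are integers $n_1,n_2$, independent of $x$, such that $\dim V\le n_1$ and
every non-zero map $\fp^j\to\Omega^1_C(D)$ vanishes at no more than $n_2$ points.
For the second bound, choose a line bundle ${\mathcal L}$ on $C$ such that all
$\fp^j\otimes{\mathcal L}$ are globally generated, for all $x$. A non-zero map then
yields a non-zero section of ${\mathcal L}\otimes\Omega^1_C(D)$.

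Put $n=n_1+n_2+1$, and choose the $a_s$ one at a time. Suppose that some
$\varphi\ne0$ satisfies (\ref{cond}) at all points used so far. Choose $j$ with
$\varphi|_{\fp^j}\neq0$, an unused point $s$ of type $j$ where this restriction
does not vanish, and $a_s$ violating (\ref{cond}). The space of solutions becomes
smaller, so it is zero after at most $n_1$ steps. Choose the remaining hyperplanes
arbitrarily. \qed

\subsection{A moving lemma}
Let $\cR(X)$ be the direct limit of the exact categories of vector bundles on
$X\times(C\smallsetminus S)$, over the finite sets $S\subset C(k)$. Let $\sQ'$ have
the same objects as $\cP$, and as morphisms those of $\sQ\cR$ between their
restrictions. We have functors $\sQ\cP\to\sQ'\to\sQ\cR$. Modifications are
isomorphisms in $\sQ'$.

A string $E_0\to\dots\to E_q$ in $\sQ'$ defines a flag in each $E_i$ away from
finitely many points of $C$. Call the string {\sl regular} if these flags extend,
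necessarily uniquely, to flags of subbundles of the $E_i$ with graded pieces in
$\cP$. Regular strings form a simplicial subset of $N\sQ'$.

We regard strings as objects of stacks, using isomorphisms of bundles over all of
$C$. The strings of length $q$ in $\sQ\cP$ form a stack of quotient type. Indeed,
the stack of bundles is locally the quotient of an open subset of a Quot scheme by
a general linear group. Flags of a given numerical type are relatively
quasi-projective over it, and fixing determinant classes is a closed condition.

The regular strings in $\sQ'$ also form a stack of quotient type. Such a string
consists of flags in the $E_i$, together with compatible isomorphisms, away from
finitely many points, between each $E_{i-1}$ and a subquotient of $E_i$. If the
poles of these isomorphisms and of their inverses are bounded by a given divisor,
they form a relatively affine scheme of finite type. Then we take the union over
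all divisors.

Fix a function field $K$. Put $Z=N\sQ\cP\times\Spec K$ and $Z'=N\sQ'\times\Spec K$.
Let $Z^c\subset Z$ consist of the constant strings, and $Z'^c\subset Z'$ of the
constant regular strings. By Lemma \ref{nerve} and Proposition \ref{constant},
\begin{equation}\label{zc}
\Phi\Q[Z^c]=\Phi\Q[Z'^c]=0.
\end{equation}

\begin{proposition}\label{moving}
The map $\Q[Z]/\Q[Z^c]\to\Q[Z']/\Q[Z'^c]$ is zero on homology sheaves.
\end{proposition}
{\it Proof.} Consider a relative cycle over a connected germ $\bX$. We may assume
that it involves just one embedding $K\to\cO(\bX)$. It is supported on a finite set
$\Sigma$ of simplices closed under taking faces. Let $\Sigma^c=\Sigma\cap Z^c(\bX)$.
Shrink $X$ so that all these simplices are defined over $X$. For $\sigma\in\Sigma$,
let $E_\sigma$ be its last vertex, with the flag defined by $\sigma$ (repeated
steps being omitted).

{\it The cover.} Choose pairwise disjoint blocks $S_\sigma$ for the flags
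$E_\sigma$, in order of decreasing dimension of $\sigma$. Take $S_\sigma$ so large
that Lemma \ref{hecke} applies to it for every block $D$ supported on the points
chosen earlier. Let $A$ be the fibre product of the $A_{S_\sigma}$ over $X$, and let
$a_\sigma$ be the tautological hyperplanes. We show that the image of the cycle is
a relative boundary over $\bX\langle A\rangle$.

Every point of this germ is a specialization of the generic point of $A$ and a
generization of some $\eta_x$. So an object over it is constant as soon as all the
$\eta_x$, $x\in X^\circ$, have the same image.

{\it The homotopy.} Let $\Pi$ be the poset of chains
$I=(\sigma_0\to\dots\to\sigma_r)$ of proper face inclusions in $\Sigma$, ordered by
reverse inclusion of chains. Put $\min I=\sigma_0$. Let $\Pi^c$ consist of the
chains in $\Sigma^c$. The pair $(N\Pi,N\Pi^c)$ is the second barycentric
subdivision of $(\Sigma,\Sigma^c)$. Hence our class comes from the homology of this
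pair under the functor
$$e:\Pi\longrightarrow\sQ\cP,\qquad e(I)=E_{\min I}.$$
For $\tau\in I$, the chain $I$ presents $e(I)$ as a subquotient of the flag
$E_\tau$, so $a_\tau$ induces a modification of $e(I)$ at $S_\tau$. Let $e'(I)$ be
the result of making these modifications for all $\tau\in I$. The isomorphisms
$e'(I)\cong e(I)$ in $\sQ'$ make $e'$ a functor and give a homotopy
$\Pi\times[1]\to\sQ'$ between $e$ and $e'$. All its strings are regular, since
modifications of a fixed type take flags of subbundles to flags of subbundles. It
remains to prove two claims.

(i) {\it The functor $e'$ maps $N\Pi$ into $Z'^c$.} Let
$I_0\supseteq\dots\supseteq I_q$ be a simplex, and put $\sigma=\min I_q$. Every
$e(I_i)$ is a subquotient of the flag $E_\sigma$, and every $I_i$ contains $\sigma$.
So the string $e'(I_\bullet)$ is obtained by a fixed construction from the
following data:
\begin{enumerate}
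\item the modified flag $E_\sigma(a_\sigma)$;
\item the hyperplanes $b$ induced in its fibres by the $a_\tau$, for $\tau\in I_0$
following $\sigma$;
\item the hyperplanes $a_\tau$ in subquotients of its fibres, for $\tau\in I_0$
preceding $\sigma$.
\end{enumerate}
Here we use that $E_\sigma(a_\sigma)=E_\sigma$ outside $S_\sigma$. In (2) we keep
only the points at which $E_\sigma$ is actually modified. The hyperplanes there have
fixed types with respect to the flag $E_\sigma$, so these points form a block $D$.
All of them were chosen before $S_\sigma$.

The data (1) and (2) form an object of the stack $\cM$ of Lemma \ref{hecke}. Adding
(3) gives an object of a stack $\cM'$, smooth over $\cM$. It suffices to show that
this object of $\cM'_K$ is constant.

Fix $x\in X^\circ$. Write $A_x=A'\times A''$, where $A'$ is the product of the
factors indexed by $\sigma$ and by the $\tau$ in (3). Let $\kappa$ be the function
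field of $A''$; then $b$ is defined over $\kappa$. The morphism
$A'_\kappa\to\cM'_\kappa$ is a base change of the morphism of Lemma \ref{hecke}, so
it is smooth at the generic point. Also $\cM'_\kappa\to\cM'_K$ is flat. Therefore
$\eta_x$ maps to the generic point of an irreducible component of $\cM'_K$. This
point is a specialization of the image of the generic point of $A$, so the two
coincide. This proves (i).

(ii) {\it The homotopy maps $N(\Pi^c\times[1])$ into $Z'^c$.} Take a simplex lying
over $I_0\supseteq\dots\supseteq I_q$, and let $\rho\in\Sigma^c$ be the last member
of $I_0$. The corresponding string is obtained by a fixed construction from $\rho$
and the $a_\tau$, $\tau\in I_0$. The stack of these data is smooth, with
geometrically irreducible fibres, over the stack of strings with the ranks of
$\rho$. Since $\rho$ is constant, it sends $X^\circ$ to a single point $\xi$. Every
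$\eta_x$ maps to the generic point of the fibre over $\xi$. This proves (ii). \qed

\subsection{$K$-theory and motives}
\begin{theorem}\label{ktheory}
The complex $\cK^C_\Q:X\mapsto\cK(X\times C)_\Q$ is generic.
\end{theorem}
{\it Proof.} Consider the maps $\cK(\cP)_\Q\to\cK^C_\Q\to\cK(\cR)_\Q$. The category
$\cP$ is closed under extensions. It is cofinal among all bundles, since it contains
$E\oplus(\det E)^{-1}$. By the cofinality theorem \cite[Theorem 1.1]{Gr}, the first
map is bijective on $K_{>0}$ and injective on $K_0$. The determinant identifies its
cone with $(J/J(k))_\Q$. By localization and d\'evissage \cite{Qu}, the cone of the
second map is $\bigoplus_{s\in C(k)}\cK_\Q[1]$. This identification is natural in
$X$, being given by the functors $V\mapsto V\boxtimes\cO_s$.

Both cones are generic by Corollaries \ref{ab} and \ref{point}. Hence
\begin{equation}\label{iso}
\Phi(\cK(\cP)_\Q\otimes\Q[\Spec K])\longrightarrow
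\Phi(\cK(\cR)_\Q\otimes\Q[\Spec K])
\end{equation}
is an isomorphism. By Lemma \ref{split}, the map $\cK(\cP)_\Q[1]\to\cK(\cR)_\Q[1]$
factors through
$$\Q[N\sQ\cP]\longrightarrow\Q[N\sQ']\longrightarrow\Q[N\sQ\cR].$$
So, up to a shift, (\ref{iso}) factors through $\Phi\Q[Z]\to\Phi\Q[Z']$.

Now $Z^c(F)=Z(F)$. By (\ref{unit}) and (\ref{zc}), the last map is identified with
the composition
$$\Q[Z]/\Q[Z^c]\longrightarrow\Q[Z']/\Q[Z'^c]\longrightarrow\Phi(\Q[Z']/\Q[Z'^c]).$$
It is zero on homology sheaves by Proposition \ref{moving}. Thus the isomorphism
(\ref{iso}) is zero on homology sheaves, and its source vanishes. So $\cK(\cP)_\Q$
is generic, and then so is $\cK^C_\Q$. \qed

\vspace{3mm}

{\it Proof of Theorem \ref{main} and Corollary \ref{motives}.} There is a
quasi-isomorphism of complexes of presheaves on smooth varieties
$$\cK(X)_\Q\simeq\bigoplus_{n\ge0}R\Gamma(X,\Q(n)[2n]),$$
cf. \cite[\S5.3]{Ri} and \cite[\S\S14.2, 16.1]{CD}. By duality and cancellation
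\cite[\S4.3]{Vo},
$$R\Gamma(X\times C,\Q(n+1)[2n+2])\simeq R\Gamma(X,M(C)(n)[2n])$$
for $n\ge0$. Thus $M(C)(n)[2n]$ is a direct summand of $\cK^C_\Q$, and is generic.

By Corollary \ref{ab} and Proposition \ref{criterion}, all finite tensor products of
the objects (a)--(c) are generic, and (\ref{comp}) is bijective for them. They
generate ${\mathcal T}$ as a localizing subcategory. The objects $\cV$ for which
(\ref{comp}) is always bijective also form a localizing subcategory, so the theorem
follows. The corollary follows because $\DM$ is full in $D(\Sh)$. \qed

\vspace{3mm}

{\sc Examples.} 1. By cancellation,
$\Ext^i_{\Sm_G}(\Q(m)(F),\Q(n)(F))=H^i(k,\Q(n-m))$ for all $m,n\ge0$.

2. Let $A,B$ be semi-abelian varieties. Then $\Ext^i_{\Sm_G}(A(F)_\Q,B(F)_\Q)$ is
$\Hom(A,B)_\Q$ for $i=0$, is $\Ext(A,B)_\Q$ for $i=1$, and vanishes for $i\ge2$.
Indeed, $1$-motives up to isogeny have cohomological dimension at most one, and
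their bounded derived category is full in $\DM$ \cite{Or}.

3. Let $W=CH^q(X_F)_\Q$ for a smooth projective $X$. It is the value at $F$ of a
birational sheaf with transfers. Such a sheaf has no higher cohomology, and its
shifts receive no morphisms from $\Q(n)$ for $n>0$ \cite[\S1]{KS}. The triangle
$\Q(1)[2]\to M(C)\to({\rm Pic}_C)_\Q$ gives
$$\Ext^{>0}_{\Sm_G}(CH_0(C_F)_\Q,W)=0.$$
This is what \cite[Conjecture 3.10]{JR} predicts for this pair, as $CH_0(C_F)_\Q$ is
projective among homotopy invariant representations \cite[\S6]{R1}.

4. The two highest cohomology groups of $\Q(2)(F)$ are $H^2=K_2(F)_\Q$ and
$H^1=K_3^{\rm ind}(F)_\Q$. With $W$ as above, we get
$\Ext^{\le1}_{\Sm_G}(K_2(F)_\Q,W)=0$ and
$$\Ext^2_{\Sm_G}(K_2(F)_\Q,W)=\Hom_G(K_3^{\rm ind}(F)_\Q,W).$$

\appendix
\section{Differential forms and semilinear extensions}\label{forms}
Let $\cV$ and $\cF$ be $\cO$-modules in $\Sh$, with $\cV$ generic. Then
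\begin{equation}\label{semilinear}
\Ext^i_{\cO}(\cV,\cF)=\Ext^i_{\Sm_G(F)}(\cV(F),\cF(F)).
\end{equation}
Indeed, the bar resolution of $\cV$ consists of modules $\cO\otimes\cV'$ with $\cV'$
generic. For these, (\ref{semilinear}) becomes (\ref{comp}) by adjunction.

Fix $\cF=\bigotimes^b_{\cO}\Omega^1_{|k}$, and put $\overline\cO=\cO/\Q$.

\begin{lemma}\label{regular}
The group $\Ext^i_{\Sh}(\overline\cO{}^{\otimes m},\cF)$ vanishes unless $i=0$ and
$m=b$. In that case it is the regular representation $k[{\mathfrak S}_b]$ of the
symmetric group.
\end{lemma}
{\it Proof.} Let $\cF_m\subset\cF({\mathbb A}^m)$ be the part of multidegree
$(1,\dots,1)$. It has the basis
$$\prod_{j\notin{\rm Im}\,\iota}x_j\cdot
dx_{\iota(1)}\otimes\dots\otimes dx_{\iota(b)},$$
indexed by the injections $\iota:\{1,\dots,b\}\to\{1,\dots,m\}$.

The cosimplicial space $q\mapsto\cF(({\mathbb A}^q)^m)$ computes
$\Ext^*(\Q[B{\mathbb G}_a]^{\otimes m},\cF)$. By the proof of Lemma \ref{split}, the
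summand $\Ext^*(\cO^{\otimes m}[m],\cF)$ is the part on which doubling in each of
the $m$ factors acts by $2$. So it is the cohomology of the part of multidegree
$(1,\dots,1)$, which is $q\mapsto\cF_m\otimes_k(k^q)^{\otimes_km}$. The cosimplicial
space $q\mapsto k^q$ of linear forms on the nerve of ${\mathbb G}_a$ has cohomology
$k$, placed in degree one. Hence $\Ext^*(\cO^{\otimes m},\cF)=\cF_m$, placed in
degree zero.

Resolve $\overline\cO{}^{\otimes m}$ by $(\Q\to\cO)^{\otimes m}$. We obtain a cube
of spaces indexed by the subsets of $\{1,\dots,m\}$, whose maps are the
substitutions $x_j=1$. It is a direct sum over $\iota$. The summand of $\iota$ is
the constant cube on the subsets containing ${\rm Im}\,\iota$, and its total complex
is acyclic unless $\iota$ is bijective. \qed

\vspace{3mm}

{\it Proof of Corollary \ref{tensors}.} The weight one part of the normalized
Hochschild complex of $\cO$ over $\Q$ is a flat resolution of $\Omega^1_{|\Q}[1]$,
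cf. \cite[\S4.5]{Lo}. Its term of degree $m\ge1$ is
$\cO\otimes e_m\overline\cO{}^{\otimes m}$. Here $e_m\in\Q[{\mathfrak S}_m]$ is the
first Eulerian idempotent, whose coefficient at the identity is $1/m$.

The $a$-th tensor power of this complex over $\cO$ resolves
$(\bigotimes^a_\cO\Omega^1_{|\Q})[a]$. By Lemma \ref{regular}, only its term of
degree $b$ contributes to $\Ext_\cO(-,\cF)$. Thus (\ref{semilinear}) vanishes for
$\cV=\bigotimes^a_\cO\Omega^1_{|\Q}$ unless $i=b-a$. For $i=b-a$, its dimension is
the sum of the ranks of the idempotents $e_{m_1}\otimes\dots\otimes e_{m_a}$ on
$k[{\mathfrak S}_b]$, which is
$$\sum_{\substack{m_1+\dots+m_a=b\\ m_j\ge1}}\frac{b!}{m_1\cdots m_a}=a!\,c(b,a).$$
\qed

\end{document}
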